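# A short proof that approximately multiplicative maps from semilattices to $2\times2$ matrices are near multiplicative maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that $(\ell^1(S),M_2)$ is a uniformly AMNM pair for every semilattice $S$, with explicit constants. We give a short, self-contained proof with slightly better constants. The Cayley–Hamilton identity locates the values of an approximately multiplicative map, and one entry of a commutator shows that the rounded map is multiplicative.

## 1. The theorem and earlier work

A *semilattice* is a commutative semigroup in which $x^2=x$ for all $x$. Let $M_n$ be the algebra of complex $n\times n$ matrices, with the Hilbert–Schmidt norm $\|X\|=(\operatorname{tr}X^*X)^{1/2}$. This norm is submultiplicative and invariant under unitary conjugation.

**Theorem.** *Let $S$ be a semilattice, let $0\le\delta\le 1/32$, and let $\theta:S\to M_2$ satisfy*
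$$\|\theta(x)\theta(y)-\theta(xy)\|\le\delta\qquad(x,y\in S).$$
*Then there is a multiplicative map $\phi:S\to M_2$, taking at most four values, such that*
$$\|\theta(x)-\phi(x)\|\le 11\delta\qquad(x\in S).$$

Bounded maps on $S$ extend to linear maps on the convolution algebra $\ell^1(S)$, with the same norm and the same multiplicative defect. Hence every bounded linear map $\ell^1(S)\to M_2$ of defect at most $\delta\le1/32$ lies within $11\delta$ of a bounded homomorphism, however large its norm. In Choi's terminology, $(\ell^1(S),M_2)$ is a *uniformly AMNM pair*. Johnson's notion of an AMNM pair [4] is weaker, since it allows the admissible defect to depend on a bound for the norm of the map.

**Earlier work.** The theorem is due to Choi [1, Section 5], with $\delta<0.03$ and the bound $12\delta$. His is the only proof I know of. The sequels [2, 3] concern scalar-valued maps on weighted semilattices. Lawrence [5] proved a related stability result which, as explained in [1, Section 1], has a different order of quantifiers.

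The difficulty is that the values of $\theta$ can be arbitrarily large, so a small error need not stay small after multiplication. Choi deals with this through four lemmas and three propositions. He divides $S$ according to the approximate trace of $\theta$, constructs an equivalence relation on the part of trace about $1$, and shows that it has at most two classes. He then checks the multiplication table of the resulting four parts of $S$.

**What is new.** We keep Choi's idea of rounding the diagonal of a triangular form and sorting elements by trace, and we also round to a set $\{0,P,I-P,I\}$. Two observations replace the rest of his argument.

1. Modulo scalars, squaring a $2\times2$ matrix multiplies it by its trace. The estimates corresponding to Choi's chain and separation lemmas therefore follow from one inequality, by dividing by a number of modulus at least $0.9$ (Step 2).
2. Multiplicativity can be tested on diagonal entries. The only error term there that involves a large factor is an entry of a commutator $\theta(p)\theta(y)-\theta(y)\theta(p)$, so it is small. A single estimate then covers all products (Step 4).

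The equivalence relation, the estimates of inverses and the check of the multiplication table are no longer needed. We use only unitary triangularization and the Cayley–Hamilton identity for $2\times2$ matrices.

## 2. The proof

For $X\in M_2$, let $X^\circ=X-\frac12(\operatorname{tr}X)I$ be its traceless part. It is orthogonal to the scalar part, so
$$\|X\|^2=\|X^\circ\|^2+\tfrac12|\operatorname{tr}X|^2 .$$
The Cayley–Hamilton identity $X^2=(\operatorname{tr}X)X-(\det X)I$ gives
$$(X^2)^\circ=(\operatorname{tr}X)\,X^\circ. \tag{1}$$
Write $A_x=\theta(x)$, $t_x=\operatorname{tr}A_x$ and $V_x=A_x^\circ$.

### Step 1. The traces

Suppose that $z\in\mathbb C$ and $|z|\,|z-1|\le1/32$. The larger factor is at least $1/2$, so the smaller is at most $1/16$, so the larger is at least $15/16$. Thus $z$ is within $1.1\,|z^2-z|$ of $0$ or $1$.

Write $A_x$ in an orthonormal basis in which it is upper triangular. Let $R_x$ be obtained by rounding its two diagonal entries to $0$ or $1$, leaving the other entries alone. Each diagonal entry $z$ of $A_x$ gives the diagonal entry $z^2-z$ of $A_x^2-A_x$, a matrix of norm at most $\delta$. With $r_x=\operatorname{tr}R_x\in\{0,1,2\}$, we get
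$$\|A_x-R_x\|\le1.1\,\delta,\qquad |t_x-r_x|\le1.1\sqrt2\,\delta<0.05. \tag{2}$$

### Step 2. The traceless parts

We claim that, for all $x,y\in S$:

- **(a)** if $r_x\ne1$, then $\|V_x\|\le2\delta$;
- **(b)** if $r_x=r_y=1$ and $r_{xy}=1$, then $\|V_x-V_y\|\le9\delta$;
- **(c)** if $r_x=r_y=1$ and $r_{xy}\ne1$, then $\|V_x+V_y\|\le9\delta$.

By (1), $(t_x-1)V_x=(A_x^2-A_x)^\circ$ has norm at most $\delta$. Together with (2), this gives (a).

Next, $(A_x\pm A_y)^2$ is within $4\delta$ of $A_x+A_y\pm2A_{xy}$. Taking traceless parts and using (1) gives
$$\big\|(t_x\pm t_y)(V_x\pm V_y)-(V_x+V_y\pm2V_{xy})\big\|\le4\delta. \tag{3}$$

For (b), apply (3) with the minus sign to the pair $x,xy$, whose product is $xy$:
$$|t_x-t_{xy}-1|\,\|V_x-V_{xy}\|\le4\delta .$$
The first factor is at least $0.9$ by (2), so $\|V_x-V_{xy}\|\le4.5\,\delta$. Likewise $\|V_y-V_{xy}\|\le4.5\,\delta$, and (b) follows.

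For (c), use (3) with the plus sign, and apply (a) to $xy$:
$$|t_x+t_y-1|\,\|V_x+V_y\|\le4\delta+2\|V_{xy}\|\le8\delta .$$
Again the first factor is at least $0.9$, and (c) follows.

### Step 3. The nearby map

If some $p\in S$ has $r_p=1$, fix one, put $P=R_p$, and work from now on in the basis chosen for $A_p$ in Step 1. Otherwise put $P=\operatorname{diag}(1,0)$. In both cases $P$ is upper triangular with diagonal $(1,0)$ or $(0,1)$, so $P^2=P$. Thus
$$L=\{0,\ P,\ I-P,\ I\}$$
is closed under multiplication. Its members are upper triangular, and their diagonals are the four different elements of $\{0,1\}^2$. Define $\phi:S\to L$ by
$$\phi(x)=\begin{cases}
0&\text{if }r_x=0,\\
P&\text{if }r_x=1\text{ and }r_{xp}=1,\\
I-P&\text{if }r_x=1\text{ and }r_{xp}\ne1,\\
I&\text{if }r_x=2,
\end{cases}$$
and put $E_x=A_x-\phi(x)$.

The traceless part of $E_x$ has norm at most $10.1\,\delta$. If $r_x\ne1$, this follows from (a). If $r_x=1$, it follows from (b) or (c) with $y=p$, because $\|V_p-P^\circ\|\le1.1\,\delta$ and $(I-P)^\circ=-P^\circ$. The scalar part of $E_x$ is $\frac12(t_x-r_x)I$, of norm at most $1.1\,\delta$ by (2).

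These two parts are orthogonal, and each has two diagonal entries of equal modulus. Hence
$$\|E_x\|\le\sqrt{10.1^2+1.1^2}\;\delta\le11\delta,\qquad
|(E_x)_{ii}|\le\frac{10.1+1.1}{\sqrt2}\,\delta\le8\delta\quad(i=1,2). \tag{4}$$
The first inequality is the required distance bound.

### Step 4. Multiplicativity

Let $b=P_{12}$, so that each member of $L$ has upper right entry $0$ or $\pm b$. Although $b$ may be large, we have
$$|b\,(E_y)_{21}|\le2\delta\qquad(y\in S). \tag{5}$$
This is trivial if $b=0$. Otherwise $p$ exists and $A_p$ is upper triangular with upper right entry $b$, so
$$b\,(E_y)_{21}=b\,(A_y)_{21}=(A_pA_y-A_yA_p)_{11}.$$
Both $A_pA_y$ and $A_yA_p$ are within $\delta$ of $A_{py}$, which proves (5).

Now take any $x,y\in S$. Expanding $A_xA_y=(\phi(x)+E_x)(\phi(y)+E_y)$ gives
$$\phi(xy)-\phi(x)\phi(y)=(A_{xy}-A_xA_y)-E_{xy}+\big[\phi(x)E_y+E_x\phi(y)\big]+E_xE_y. \tag{6}$$
The two diagonal entries of the square bracket are
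$$\begin{aligned}
&\phi(x)_{11}(E_y)_{11}+(E_x)_{11}\phi(y)_{11}+\phi(x)_{12}(E_y)_{21},\\
&\phi(x)_{22}(E_y)_{22}+(E_x)_{22}\phi(y)_{22}+(E_x)_{21}\phi(y)_{12}.
\end{aligned}$$
By (4) and (5), each has modulus at most $8\delta+8\delta+2\delta=18\delta$. So each diagonal entry of (6) has modulus at most
$$\delta+8\delta+18\delta+(11\delta)^2\le\frac{27}{32}+\frac{121}{1024}=\frac{985}{1024}<1 .$$
The diagonal entries on the left of (6) are integers, so they vanish. Thus $\phi(xy)$ and $\phi(x)\phi(y)$ are members of $L$ with the same diagonal, and they are equal. This proves the theorem. $\blacksquare$

## 3. Two complements

Neither of the following is needed for the theorem.

**Scalars and dual numbers.** If every $\theta(x)$ has a repeated eigenvalue, then $r_x\ne1$ for all $x$, and $\phi$ takes values in $\{0,I\}$. So the proof also shows that $\ell^1(S)$ forms a uniformly AMNM pair with $\mathbb C$ and with the dual numbers $\left\{\left(\begin{smallmatrix}u&v\\0&u\end{smallmatrix}\right):u,v\in\mathbb C\right\}$. Choi proves these two results separately, with better constants, in [1, Sections 3 and 4].

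**Larger matrices, given a norm bound.** Choi [1, Section 6] suggests that his method might extend to $M_n$ through a longer case analysis. For AMNM in Johnson's sense, a standard compactness argument suffices. It gives no explicit constants, and I make no claim about the uniform property for $n\ge3$.

**Proposition.** *For all $n\ge1$ and $K,\varepsilon>0$ there is $\delta>0$ with the following property. If $S$ is a semilattice and $\theta:S\to M_n$ satisfies $\|\theta(x)\|\le K$ and $\|\theta(x)\theta(y)-\theta(xy)\|\le\delta$ for all $x,y$, then $\theta$ is uniformly within $\varepsilon$ of a multiplicative map. In particular, $(\ell^1(S),M_n)$ is an AMNM pair.*

*Proof.* Suppose not, and take counterexamples $\theta_k:S_k\to M_n$ for $\delta=1/k$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. The map $(x_k)\mapsto\lim_{\mathcal U}\theta_k(x_k)$ is multiplicative on the semilattice $\prod_kS_k$. Its range $F$ is a semigroup of commuting idempotent matrices of norm at most $K$. These are simultaneously diagonalizable, so $F$ is finite.

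Put $d_k=\sup_{x\in S_k}\operatorname{dist}(\theta_k(x),F)$, and choose $x_k$ at which this distance is at least $d_k/2$. Since $\lim_{\mathcal U}\theta_k(x_k)\in F$, we have $\lim_{\mathcal U}d_k=0$. Let $\phi_k(x)$ be a point of $F$ nearest to $\theta_k(x)$. Then
$$\|\phi_k(x)\phi_k(y)-\phi_k(xy)\|\le 1/k+(2K+1)d_k .$$
For some $k$, we have $d_k\le\varepsilon$ and the right side is smaller than every distance between distinct points of $F$. Then $\phi_k$ is multiplicative and within $\varepsilon$ of $\theta_k$, a contradiction. $\blacksquare$
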